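\documentclass[preprint,amsmath,amssymb,aip,jcp,eqsecnum]{revtex4-1}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\py}[1]{(\text{PY-}#1)}
\newcommand{\hnc}[1]{(\text{HNC-}#1)}

\begin{document}

\title{Exact fourth virial coefficient of additive and nonadditive hard-sphere mixtures, and the error of the Percus--Yevick and hypernetted-chain approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fourth virial coefficient of a three-dimensional hard-sphere mixture is obtained in closed form for any number of components and arbitrary, not necessarily additive, contact distances. Each composition-independent coefficient is a combination, with explicit polynomial coefficients, of the dihedral angles and the volume of the tetrahedron whose edges are the six contact distances. In particular, an elementary formula replaces the semi-empirical one for the coefficient $B_{1122}$ of an additive binary mixture. The result is used to prove that, for every additive mixture, the exact coefficient lies strictly between the Boubl\'ik--Mansoori--Carnahan--Starling--Leland value and the Percus--Yevick (PY) compressibility value, that the compressibility route is the best of the three PY routes, and that each of these is more accurate than each of the three hypernetted-chain routes.
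\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Virial coefficients are among the few exact data against which theories of hard-sphere (HS) fluids can be tested.\cite{SYH20} For the pure fluid, the fourth coefficient $B_4$ goes back to Boltzmann and van Laar. It was confirmed by Nijboer and van Hove\cite{NvH52} and has since been obtained in higher dimensions.\cite{CM04,L05,U22}

The picture for mixtures is incomplete, the obstacle being the complete-star diagram with unequal bonds. Blaak\cite{B98} evaluated the composition-independent coefficient $B_{ijk\ell}$ of an additive mixture when the smallest sphere can pass through the gap left by the other three in mutual contact. For additive binary mixtures, Lab\'ik and Kolafa\cite{LK09} and Urrutia\cite{U11} found $B_{1112}$ at all size ratios, whereas one diagram of $B_{1122}$ had to be computed numerically and fitted.\cite{LK09} Nonadditive mixtures have mostly been studied by Monte Carlo integration.\cite{SFG98} An exception is the Asakura--Oosawa model,\cite{HTSYFS15} where the troublesome diagram is absent. To our knowledge, no closed expression has been given for $B_{1122}$, for four arbitrary diameters, or for a general nonadditive mixture.

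This gap limits the assessment of approximate theories. Beltr\'an-Heredia and Santos\cite{BS14} derived $B_4$ for additive mixtures in the Percus--Yevick (PY) and hypernetted-chain (HNC) approximations, through the virial ($v$), chemical-potential ($\mu$), and compressibility ($c$) routes. They observed that the three PY predictions outperform the three HNC ones. Their comparison was graphical, restricted to two components, and based in part on the fit of Ref.~\onlinecite{LK09}.

The purpose of this paper is to obtain $B_{ijk\ell}$ exactly for six arbitrary contact distances, and hence $B_4$ for every HS mixture in three dimensions. The general result is Eq.~\eqref{main}. It reduces to Eq.~\eqref{add} for additive mixtures and to Eq.~\eqref{B1122} for $B_{1122}$. From it we prove that the ranking observed in Ref.~\onlinecite{BS14} holds for any number of components, sizes, and composition.

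Section~\ref{sec2} fixes the notation and collects the known results that we need. The exact coefficient is derived in Sec.~\ref{sec3}, and Sec.~\ref{sec4} compares it with earlier exact and approximate expressions. Section~\ref{sec5} contains some final remarks. The longer calculations are placed in three appendices.

\section{Background}
\label{sec2}

\subsection{Composition-independent coefficients}

For a mixture with mole fractions $x_i$ and contact distances $\sigma_{ij}$,
\begin{equation}
B_4=\sum_{i,j,k,\ell}x_ix_jx_kx_\ell B_{ijk\ell}.
\end{equation}
Take four particles, labeled $a=1,\ldots,4$, of species $i,j,k,\ell$. For each of the six pairs (or edges) $e=ab$, let $d_e$ be the contact distance, and put $s_e=d_e^2$, $v_e=d_e^3$, and $t_e=|\rr_a-\rr_b|^2$. The Mayer function is $f_e=-\Theta(s_e-t_e)$, and
\begin{equation}
\BB\equiv\left(\frac6\pi\right)^3B_{ijk\ell}=-\frac{27}{\pi^3}\int d\rr\,\Phi,\qquad \Phi=\sum_G\prod_{e\in G}f_e .
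\label{mayer}
\end{equation}
Here $d\rr=d\rr_2d\rr_3d\rr_4$, and $G$ runs over the three rings, the six rings with one diagonal, and the complete star.

Two balls of radii $x$ and $y$ at a distance $r$, with $|x-y|\le r\le x+y$, overlap in a volume
\begin{equation}
\VV_{x,y}(r)=\frac{\pi}{12r}\left[8(x^3+y^3)r+w_{x,y}(r)\right],\qquad
w_{x,y}(r)=r^4-6(x^2+y^2)r^2-3(x^2-y^2)^2 .
\label{lens}
\end{equation}
For smaller $r$ the overlap is the smaller ball, and for larger $r$ it is empty. The nine graphs other than the complete star therefore contribute to $\BB$ the piecewise polynomial
\begin{equation}
\BB_0=-\frac{54}{\pi^2}\int_0^\infty dr\,r^2\,\mathrm{sgn}(r-d_{12})\,\VV_{d_{13},d_{23}}(r)\VV_{d_{14},d_{24}}(r)+\cdots,
\label{B0}
\end{equation}
where the dots stand for the analogous terms of the other five edges.

\subsection{The contact tetrahedron}

Braces around a monomial will denote the sum of the \emph{distinct} monomials obtained from it by permuting the four particles. Define
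\begin{align}
\Delta(x,y,z)&=\tfrac14\left(2xy+2yz+2zx-x^2-y^2-z^2\right),\\
\tau(x,y,z)&=x^3+y^3+z^3-9\left[xy(x+y)+yz(y+z)+zx(z+x)\right]+18xyz,\\
D&=\tfrac14\left(\{s_{12}s_{23}s_{34}\}-\{s_{12}^2s_{34}\}-\{s_{12}s_{13}s_{23}\}\right),
\end{align}
and write $\Delta_{123}=\Delta(s_{12},s_{13},s_{23})$, $\tau_{123}=\tau(s_{12},s_{13},s_{23})$, etc. The polynomial $D$ is the determinant of the Gram matrix $\frac12(s_{1a}+s_{1b}-s_{ab})$, $a,b=2,3,4$.

Let $\mathcal M$ be the connected open set of contact distances that obey all the triangle inequalities strictly. Its subset $\mathcal T$ where $D>0$ corresponds to the positive definite Gram matrices, so it is also connected. On $\mathcal T$ the $d_e$ are the edges of a tetrahedron of volume $\sqrt D/6$, whose interior dihedral angles are
\begin{equation}
\theta_{12}=\arg\left(c_{12}+\mathrm{i}\,d_{12}\sqrt{D_+}\right)\in[0,\pi],\qquad c_{12}=\frac{\partial D}{\partial s_{34}},
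\label{theta}
\end{equation}
and similarly for the other edges, with $D_+=\max(D,0)$. Since
\begin{equation}
c_{12}^2+s_{12}D=\Delta_{123}\Delta_{124},
\label{jacobi}
\end{equation}
no $c_e$ vanishes on the part of $\mathcal M$ where $D\le0$. Equation~\eqref{theta} thus defines $\theta_e$ there too, as $0$ or $\pi$.

Points of $\mathcal M$ with $D=0$ will be called \emph{flat}. They describe four coplanar centers, no three of them collinear. Either one center lies inside the triangle of the others, and $\theta_e=\pi$ on its three edges, or the centers form a convex quadrilateral, and $\theta_e=\pi$ on its two diagonals. The remaining angles vanish.

\subsection{Known results for additive mixtures}

In an additive mixture $d_{ab}=\frac12(\sigma_a+\sigma_b)$, where $\sigma_a$ is the diameter of particle $a$. With $M_n=\sum_ix_i\sigma_i^n$, five of the six approximations of Ref.~\onlinecite{BS14} have the form
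\begin{equation}
B_4=\left(\frac\pi6\right)^3M_3\left(C_1M_1M_2M_3+C_2M_2^3+C_3M_3^2\right).
\label{moments}
\end{equation}
So does the prediction of the Boubl\'ik--Mansoori--Carnahan--Starling--Leland (BMCSL) equation of state.\cite{BMCSL} The constants are listed in Table~\ref{tab}. The sixth approximation is\cite{BS14}
\begin{equation}
B_4^{\hnc c}=B_4^{\py c}-\frac\pi2\sum_{i,j}x_ix_j\int_{\sigma_{ij}}^\infty dr\Big[r\sum_kx_k\VV_{\sigma_{ik},\sigma_{kj}}(r)\Big]^2 .
\label{hncc}
\end{equation}

\begin{table}
\caption{Constants in Eq.~\eqref{moments}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&PY-$v$&PY-$\mu$&BMCSL&PY-$c$&HNC-$\mu$&HNC-$v$\\
\hline
$C_1$&9&9&9&9&27/2&27/2\\
$C_2$&6&27/4&8&9&27/2&27/2\\
$C_3$&1&1&1&1&11/8&3/2
\end{tabular}
\end{ruledtabular}
\end{table}

Let $S_1,\ldots,S_4$ be the elementary symmetric polynomials of the four diameters. For a given particle $a$, let $E_1,E_2,E_3$ be those of the other three diameters, and define
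\begin{align}
\xi_a={}&5\sigma_a^9+15E_1\sigma_a^8+12(E_1^2+E_2)\sigma_a^7+21(E_1E_2-E_3)\sigma_a^6\nonumber\\
&+7(E_2^2-4E_1E_3)\sigma_a^5-35E_2E_3\sigma_a^4+70E_3^2\sigma_a^3 .
\label{xi}
\end{align}
Blaak's result, Eq.~(28) of Ref.~\onlinecite{B98}, is in this notation
\begin{equation}
\BB=\BB^{\py c}-\frac9{280}\xi_a\quad\text{if}\quad \sigma_a\le\frac{E_3}{E_2+2\sqrt{E_1E_3}},
\label{blaak}
\end{equation}
where $\BB^{\py c}=\frac14\{\sigma_1^3\sigma_2^3\sigma_3^3\}+\frac34S_2S_3S_4$ is the composition-independent form of the PY-$c$ prediction.

\section{Exact fourth virial coefficient}
\label{sec3}

\subsection{Arbitrary contact distances}

We shall prove that, everywhere in $\mathcal M$,
\begin{equation}
\BB=P-\frac{9}{140\pi}\left(\sum_ed_e\Pi_e\theta_e+R\sqrt{D_+}\right),
\label{main}
\end{equation}
where $P$, $\Pi_e$, and $R$ are the following polynomials. For the edge $12$, set $m=s_{13}+s_{23}$, $n=s_{14}+s_{24}$, $\alpha=s_{13}-s_{23}$, $\beta=s_{14}-s_{24}$, and $\kappa=m+n-2s_{34}$. Then
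\begin{align}
\Pi_{12}={}&s_{12}^4-2(m+n+2\kappa)s_{12}^3+7\left(2\kappa^2+4mn+\alpha^2+4\alpha\beta+\beta^2\right)s_{12}^2\nonumber\\
&+70\left(m\beta^2+n\alpha^2+2\kappa\alpha\beta\right)s_{12}+105\alpha^2\beta^2,
\label{Pi}\\
\Gamma_{12}={}&\tfrac1{12}s_{12}^4-\tfrac9{14}(m+n)s_{12}^3+\tfrac9{20}\left(12mn-\alpha^2-\beta^2\right)s_{12}^2\nonumber\\
&+\left[\tfrac92\left(m\beta^2+n\alpha^2\right)+\tau_{134}+\tau_{234}\right]s_{12}+\tfrac{27}4\alpha^2\beta^2 .
\label{Gamma}
\end{align}
The other edges follow by relabeling, and
\begin{align}
P={}&32\{v_{12}v_{13}v_{14}\}+16\{v_{12}v_{23}v_{34}\}+\sum_ed_e\Gamma_e,
\label{P}\\
R={}&4\{s_{12}^3\}-20\{s_{12}^2s_{13}\}+\tfrac{88}3\{s_{12}^2s_{34}\}\nonumber\\
&+\tfrac{64}3\{s_{12}s_{13}s_{23}\}-212\{s_{12}s_{13}s_{14}\}+\tfrac{212}3\{s_{12}s_{23}s_{34}\}.
\label{R}
\end{align}
The six sums in Eq.~\eqref{R} have 6, 24, 6, 4, 4, and 12 terms.

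The restriction to $\mathcal M$ is easily removed. Since $\BB$ is continuous, its values on the boundary of $\mathcal M$ are limits of Eq.~\eqref{main}. If a triangle inequality is violated, let $\hat d_{ab}$ be the length of the shortest path of edges from $a$ to $b$. The six conditions $|\rr_a-\rr_b|<d_{ab}$ are equivalent to the six conditions $|\rr_a-\rr_b|<\hat d_{ab}$. The complete star is thus the same for $d$ and $\hat d$, so that
\begin{equation}
\BB(d)=\BB(\hat d)+\BB_0(d)-\BB_0(\hat d),
\label{nonmetric}
\end{equation}
with $\hat d$ in the closure of $\mathcal M$.

\subsection{Derivation}

The idea is to evaluate $\BB$ only for nearly flat tetrahedra, and then to continue the result analytically.

\subsubsection{Analyticity}

We use a rigorous form of Landau's criterion.\cite{L59} Let $\Psi$ be a polynomial in the step functions $\Theta(s_e-t_e)$ whose support in $\rr$ is bounded, uniformly for $s$ near a point $s^0$. Suppose that near each point $(\rr,s^0)$, $\Psi$ is a linear combination of products of step functions, and that within each product the gradients $\nabla_\rr t_e$ are linearly independent. Then $\int d\rr\,\Psi$ is real analytic near $s^0$. Indeed, the analytic wave front set of each product lies in the span of the differentials of the corresponding $s_e-t_e$, so it contains no covector with vanishing $\rr$ component. Only covectors of that kind survive the integration over $\rr$ (Theorems 8.5.1 and 8.5.4 of Ref.~\onlinecite{H90}).

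Take $s^0\in\mathcal M$, and call an edge \emph{active} at $\rr$ if $t_e=s_e^0$. The step functions of the other edges are locally constant. A linear dependence among the gradients of the active edges is a set of weights $\omega_e$ such that
\begin{equation}
\sum_b\omega_{ab}(\rr_a-\rr_b)=0\qquad(a=1,\ldots,4).
\end{equation}
No particle can have exactly one edge of nonzero weight. If it has exactly two, it is collinear with those two neighbors, and the strict triangle inequalities prevent the edge between the neighbors from being active. Only two possibilities remain:
\begin{enumerate}
\item[(a)] The particles are collinear, the active edges form exactly a ring, and all four have nonzero weight.
\item[(b)] All six weights are nonzero. The particles are then coplanar and $D(s^0)=0$.
\end{enumerate}

In case (a), let $12$ and $34$ be the diagonals of the ring. The product of the four ring bonds occurs in $\Phi$ with the factor $(1+f_{12})(1+f_{34})$. A particle at one end of the line has both of its ring neighbors on the same side. Their separation is a difference of two contact distances, and so is smaller than their own contact distance. The factor therefore vanishes near $(\rr,s^0)$. The remaining terms have at most three active bonds and satisfy the criterion. Hence $\BB$ is analytic at all points of $\mathcal M$ with $D\ne0$.

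\subsubsection{Behavior near a flat point}

Let $s^0$ be flat. Its four centers obey a relation $\sum_a\lambda_a\rr_a=0$, with $\sum_a\lambda_a=0$ and all $\lambda_a\neq0$. Put $\omega_{ab}=-\lambda_a\lambda_b$ and $\epsilon_e=\mathrm{sgn}\,\omega_e$. As is familiar in rigidity theory,\cite{C82} every configuration satisfies
\begin{equation}
\sum_e\omega_et_e=\Big|\sum_a\lambda_a\rr_a\Big|^2\ge0,
\label{stress}
\end{equation}
with equality at $t=s^0$. The adjugate of the Gram matrix at $s^0$ is a positive multiple of $\lambda_a\lambda_b$, so $\partial D/\partial s_e$ is there a positive multiple of $\omega_e$.

Consider the Ree--Hoover\cite{RH64} type of product
\begin{equation}
\Phi_0=\prod_e\epsilon_e\Theta\big(\epsilon_e(s_e-t_e)\big),
\end{equation}
in which each factor equals $\Theta(s_e-t_e)$ or $\Theta(s_e-t_e)-1$. (Blaak\cite{B98} obtained Eq.~\eqref{blaak} from the vanishing of one such diagram.) By Eq.~\eqref{stress}, on the support of $\Phi_0$ we have
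\begin{equation}
\sum_e|\omega_e||s_e-t_e|\le\sum_e\omega_e(s_e-s_e^0).
\end{equation}
Thus $\Phi_0$ vanishes near $(\rr,s^0)$ unless $t=s^0$. If $t=s^0$, any five of the gradients are independent, and $\Phi-\Phi_0$ has no term with six bonds. The criterion then applies to $\Phi-\Phi_0$, and
\begin{equation}
\BB=A-\frac{27}{\pi^3}N,\qquad N=\int d\rr\,\Phi_0,
\label{split}
\end{equation}
with $A$ analytic near $s^0$.

After integration over orientations, $d\rr$ becomes $\frac14\pi^2D(t)^{-1/2}\prod_edt_e$. It follows that $N=0$ for $D\le0$, while for $D>0$
\begin{equation}
N=\frac{\pi^2}4I_{12}I_{13}I_{23}I_{14}I_{24}I_{34}\,D^{-1/2},
\label{six}
\end{equation}
where $I_e$ denotes integration over $s_e$ starting from the surface $D=0$. Since $\partial D/\partial s_e\ne0$, each integration raises the power of $D$ by one. Therefore $N$ is $D_+^{11/2}$ times an analytic function. In particular, $\BB$ is of class $C^5$ on $\mathcal M$.

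\subsubsection{Functional form of the singular part}

Near a flat point with angles $\theta_e^0$, and for $D>0$, write
\begin{equation}
\theta_e=\theta_e^0+d_e\psi_e,\qquad \psi_e=\frac1{d_e}\tan^{-1}\frac{d_e\sqrt D}{c_e}.
\end{equation}
Each $\psi_e$ is $\sqrt D$ times an analytic function. Choose the flat point with particle 4 inside the triangle 123. Let $\mathcal F$ be the set of linear combinations of $\sqrt D$ and the six $\psi_e$ whose coefficients are polynomials in the $s_e$ and in $s_{14}^{-1},s_{24}^{-1},s_{34}^{-1}$. We claim that $N\in\mathcal F$.

The three innermost integrations in Eq.~\eqref{six} give $4V_\cap$, where $V_\cap$ is the volume common to the balls of radii $d_{a4}$ centered at the vertices $a=1,2,3$ of the contact tetrahedron. This volume is known:\cite{three}
\begin{equation}
\frac{V_\cap}2=\frac{\sqrt D}6-\sum_{a\le3}\frac{\Omega_a}3d_{a4}^3+\sum_{a<b\le3}\frac{\theta_{ab}}{2\pi}\VV_{d_{a4},d_{b4}}(d_{ab}),
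\label{triple}
\end{equation}
where
\begin{equation}
\Omega_a=\sum_{b\ne a}\theta_{ab}-\pi
\label{Omega}
\end{equation}
is the solid angle at vertex $a$.

For completeness, here is a proof by inclusion and exclusion in the manner of Edelsbrunner.\cite{E95} Put vertex 4 at the origin and write $\mathbf x=\sum_{a\le3}\zeta_a\rr_a$. Ball $a$ has the indicator $\Theta(2\mathbf x\cdot\rr_a-|\mathbf x|^2)$. If
\begin{equation}
\prod_{a\le3}\left[\Theta(\zeta_a)-\Theta(2\mathbf x\cdot\rr_a-|\mathbf x|^2)\right]
\end{equation}
is nonzero, then $\zeta_a(|\mathbf x|^2-2\mathbf x\cdot\rr_a)\ge0$ for each $a$, and summation gives $(\sum_a\zeta_a-2)|\mathbf x|^2\ge0$. The product thus vanishes almost everywhere in the half-space $\sum_a\zeta_a<1$. Expanding it and integrating over that half-space yields Eq.~\eqref{triple}.

By Eq.~\eqref{lens}, this can be written as
\begin{equation}
V_\cap=\frac{\sqrt D}3-\frac23\sum_{a\le3}s_{a4}^2\psi_{a4}+\frac1{12}\sum_{a<b\le3}w_{d_{a4},d_{b4}}(d_{ab})\,\psi_{ab},
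\end{equation}
which belongs to $\mathcal F$. It remains to show that $I_{12}$, $I_{13}$, and $I_{23}$ map $\mathcal F$ into itself. By symmetry it suffices to treat $I_{12}$. With $t=s_{12}$ and primes denoting $\partial/\partial t$, Eq.~\eqref{theta} gives
\begin{equation}
\psi_{34}'=\frac1{2\sqrt D},\qquad \psi_{13}'=-\frac{c_{23}}{2\Delta_{123}\sqrt D},\qquad d_{12}\theta_{12}'=-\sum_{e\ne12}s_e\psi_e',
\label{der}
\end{equation}
the last relation being Schl\"afli's identity. A cofactor expansion of the Gram matrix based at particle 3 gives
\begin{equation}
t\,c_{13}=(s_{13}+s_{23})c_{13}+2s_{13}c_{23}-(s_{13}+s_{34}-s_{14})\Delta_{123}.
\label{cof}
\end{equation}
These relations also hold after the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$.

For an integer $j\ge0$, integration by parts reduces $I_{12}(t^j\psi_e)$ to terms $I_{12}(t^{k}\psi_{e'}')$ with $e'\ne12$ and $k\ge0$. Schl\"afli's identity is needed here when $e=12$. By repeated use of Eq.~\eqref{cof}, $t^k\psi_{13}'$ is a combination of $\psi_{13}'$, $\psi_{23}'$, and terms $t^l/\sqrt D$, with polynomial coefficients independent of $t$. The edges 23, 14, and 24 are analogous. Finally, $D$ is quadratic in $t$ with leading coefficient $-s_{34}/4$. Hence $I_{12}(t^l/\sqrt D)$ is a combination of $\sqrt D$ and $\psi_{34}$ whose coefficients are polynomials in the $s_e$ and $s_{34}^{-1}$. This also covers $I_{12}(t^j\sqrt D)$, and the claim is proved.

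\subsubsection{Continuation and matching}

Let $A^{(a)}$ be the regular part $A$ at a flat point with particle $a$ inside the triangle of the others. It is a polynomial in the $d_e$, computed in Appendix~\ref{appA}. Since $N\in\mathcal F$, $\BB$ has the form \eqref{main} on an open subset of $\mathcal T$. At this stage $P$ is an unknown Laurent polynomial in the $d_e$, while $\Pi_e$ and $R$ are unknown Laurent polynomials in the $s_e$, and $R$ contains no negative power of $s_{12}$. Both sides of Eq.~\eqref{main} are analytic on the connected set $\mathcal T$, so they agree throughout $\mathcal T$.

Near a flat point, a decomposition into an analytic function plus $\sqrt D$ times an analytic function is unique. Comparison with Eq.~\eqref{split} shows that, at \emph{every} flat point,
\begin{gather}
A=P-\frac9{140}\sum_{e:\,\theta_e^0=\pi}d_e\Pi_e,
\label{match1}\\
\sum_es_e\Pi_e\psi_e+R\sqrt D=O(D^{11/2}).
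\label{match2}
\end{gather}
Appendix~\ref{appA} shows that these conditions force $P$, $\Pi_e$, and $R$ to be the polynomials \eqref{Pi}--\eqref{R}.

Finally, consider a connected component of the part of $\mathcal M$ where $D<0$. Since $\mathcal M$ is connected, the component has a flat boundary point. Near that point $\BB=A$, which is Eq.~\eqref{main} in view of Eq.~\eqref{match1}. The angles are constant on the component by Eq.~\eqref{jacobi}, and analyticity extends the equality to all of it. This completes the proof of Eq.~\eqref{main}.

\subsection{Additive mixtures}

Additive contact distances always belong to $\mathcal M$. Substitution of $d_{ab}=\frac12(\sigma_a+\sigma_b)$ gives
\begin{equation}
d_{ab}\Pi_{ab}=\tfrac14(\xi_a+\xi_b),\qquad 16D=W^2\equiv4S_2S_4-S_3^2,
\label{Pixi}
\end{equation}
\begin{align}
-6R={}&30\{\sigma_1^6\}+60\{\sigma_1^5\sigma_2\}+12\{\sigma_1^4\sigma_2^2\}+81\{\sigma_1^4\sigma_2\sigma_3\}-12\{\sigma_1^3\sigma_2^3\}+3\{\sigma_1^3\sigma_2^2\sigma_3\}\nonumber\\
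&-66\{\sigma_1^3\sigma_2\sigma_3\sigma_4\}-2\{\sigma_1^2\sigma_2^2\sigma_3^2\}-86\{\sigma_1^2\sigma_2^2\sigma_3\sigma_4\}.
\end{align}
With $g_a=S_3-2S_4/\sigma_a$, one also has
\begin{equation}
16\sigma_3\sigma_4c_{12}=W^2-g_3g_4,\qquad 4\sigma_3\sigma_4d_{12}=g_3+g_4 .
\label{cg}
\end{equation}

Suppose that $W^2\le0$ and that $\sigma_4$ is the smallest diameter. Then $g_1,g_2,g_3>0$, so $c_{14},c_{24},c_{34}<0$. The angles must be those of a flat point, whence $\Omega_4=2\pi$ and $\Omega_1=\Omega_2=\Omega_3=0$.

In general, Eqs.~\eqref{Omega} and \eqref{Pixi} give $\sum_ed_e\Pi_e\theta_e=\frac14\sum_a\xi_a(\Omega_a+\pi)$. Comparing Eq.~\eqref{main} with Eq.~\eqref{blaak} for small $\sigma_4$, we get the polynomial identity $P-\frac9{560}\sum_a\xi_a=\BB^{\py c}$. Therefore, for any four diameters,
\begin{equation}
\BB=\BB^{\py c}-\frac9{560\pi}\NN,\qquad \NN=\sum_{a=1}^4\xi_a\Omega_a+RW,
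\label{add}
\end{equation}
where the term $RW$ is omitted if $W^2\le0$. For $W>0$, the $\Omega_a$ are the solid angles of the tetrahedron formed by the centers of four mutually tangent spheres. The standard formula for a solid angle\cite{OS83} gives
\begin{equation}
\Omega_a=2\arg(X_a+\mathrm iW),\qquad X_a=2\sigma_a^3+2E_1\sigma_a^2+E_2\sigma_a-E_3 .
\label{solid}
\end{equation}

For the diameters $(1,1,q,q)$ one has $W=(2q)^{3/2}$ and $X_1=4+6q$. Thus, in a binary mixture with size ratio $q=\sigma_2/\sigma_1$, the reduced coefficient $B_{1122}^*=(6/\pi)^3\sigma_1^{-6}\sigma_2^{-3}B_{1122}$ is
\begin{align}
B_{1122}^*(q)={}&2+\frac{15}2q+\frac{15}2q^2+2q^3-\frac9{70\pi}\left[\frac{F(q)}{q^3}+q^6F(1/q)\right]\nonumber\\
&+\frac{3\sqrt2}{35\pi q^{3/2}}\left(12+36q-23q^3+36q^5+12q^6\right)
\label{B1122}
\end{align}
for all $q>0$, where
\begin{equation}
F(q)=\left(16+72q+72q^2-28q^3+21q^4\right)\tan^{-1}\frac{q\sqrt{2q}}{2+3q}.
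\end{equation}

\subsection{Errors of the PY and HNC approximations}

Equation~\eqref{add} gives the exact error of the PY-$c$ route. In Appendix~\ref{appB} we deduce from it that, for any four diameters,
\begin{equation}
0<\BB^{\py c}-\BB<\frac3{16}S_1S_4^2 .
\label{bound1}
\end{equation}
In Appendix~\ref{appC} we show that
\begin{equation}
\BB^{\py c}-\BB^{\hnc c}>\frac34S_1S_4^2 .
\label{bound2}
\end{equation}
The average of $S_1S_4^2$ over the species of the four particles is $4M_2^3M_3$. Hence, for every additive mixture, the exact $B_4$ can be written in the form \eqref{moments} with
\begin{equation}
C_1=9,\qquad C_2=9-\gamma,\qquad C_3=1,\qquad 0<\gamma<\tfrac34,
\label{gamma}
\end{equation}
where only $\gamma$ depends on the size distribution. Together with Table~\ref{tab} and Eq.~\eqref{bound2}, this yields
\begin{equation}
B_4^{\hnc c}<B_4^{\py v}<B_4^{\py\mu}<B_4^{(\text{BMCSL})}<B_4<B_4^{\py c}<B_4^{\hnc\mu}<B_4^{\hnc v}.
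\label{chain}
\end{equation}

\section{Discussion}
\label{sec4}

The first four comments below concern known results that were not used to derive Eq.~\eqref{main}, and so provide independent checks. The last two concern the approximate theories.

\begin{enumerate}
\item[(i)] For $d_e=1$ one has $P=2707/70$, $\Pi_e=153$, $R=-584/3$, and $D=1/2$. This gives the classical value
\begin{equation}
b_4=\frac{2707}{70}+\frac{219\sqrt2}{35\pi}-\frac{4131}{70\pi}\cos^{-1}\frac13\simeq18.3648 .
\end{equation}

\item[(ii)] For the diameters $(1,1,1,q)$, put $Q=\sqrt{3q^2+6q-1}$. Then $\sqrt D=Q/4$, $\theta_{12}=\tan^{-1}Q$, $\theta_{14}=\pi-2\tan^{-1}[Q/(1+q)]$, and
\begin{align}
\Pi_{12}&=9(Q^2+9),\qquad -54R=10Q^6-51Q^4+210Q^2+6976,\nonumber\\
162\,\Pi_{14}&=5Q^8-28Q^6+129Q^4-124Q^2+11\,378 .
\label{1112}
\end{align}
These reproduce the known nonpolynomial part of $B_{1112}$.\cite{LK09,U11,BS14}

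\item[(iii)] Let $d_{12}=1$ and $d_{34}\to0$, with the other four distances equal to $(1+q)/2$. In this nonadditive limit Eq.~\eqref{main} gives
\begin{equation}
\BB=-q^5\left(\frac{27}{20}+\frac{12}5q+\frac{51}{35}q^2+\frac{51}{140}q^3+\frac{17}{420}q^4\right),
\end{equation}
which is the Asakura--Oosawa coefficient of Ref.~\onlinecite{HTSYFS15}.

\item[(iv)] The divergent terms of Eq.~\eqref{B1122} cancel as $q\to0$, leaving
\begin{equation}
B_{1122}^*(q)=2+\frac{15}2q+\frac{123}{20}q^2+O(q^3).
\label{smallq}
\end{equation}
This agrees with the part of the Lab\'ik--Kolafa expression that contains no fitted constants.\cite{LK09,BS14}

\item[(v)] In units of $(\pi/6)^3M_2^3M_3$, the absolute errors of PY-$c$, PY-$\mu$, and PY-$v$ are $\gamma$, $\frac94-\gamma$, and $3-\gamma$. The first is thus always less than half the second, and the second is less than the third. The HNC-$c$ error exceeds $3-\gamma$, the HNC-$\mu$ error exceeds $\frac92$, and the HNC-$v$ error exceeds the HNC-$\mu$ one. Every PY route is therefore more accurate than every HNC route, for all additive mixtures.

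\item[(vi)] The BMCSL equation underestimates $B_4$ for every additive mixture, by more than $\frac14$ and less than $1$ in the same units. We do not claim that the constant $\frac34$ in Eq.~\eqref{gamma} is optimal, but it cannot be lowered below the one-component value $19-b_4\simeq0.635$.
\end{enumerate}

\section{Concluding remarks}
\label{sec5}

Equations~\eqref{main} and \eqref{nonmetric} put the fourth virial coefficient of HS mixtures on the same footing as the second and the third: it is an elementary function of the contact distances. A single formula holds throughout $\mathcal M$ because the singularities that collinear configurations produce in the individual diagrams cancel in their sum.

Having six independent distances has two further consequences. First, differentiation with respect to $d_{12}$ fixes the separation of particles 1 and 2. The second-order coefficient in the density expansion of the cavity function is therefore
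\begin{equation}
y_{ij}^{(2)}(r)=\frac1{\pi r^2}\sum_{k,\ell}x_kx_\ell\left.\frac{\partial B_{ijk\ell}}{\partial d_{12}}\right|_{d_{12}=r},
\end{equation}
with the other five distances held fixed. This extends the one-component result of Ref.~\onlinecite{NvH52} to all HS mixtures. Second, the complete star is linear in each of its bonds. For any finite-range potential made of finitely many steps, such as a square well of arbitrary width, it is thus a finite linear combination of values of $\BB-\BB_0$.

\appendix

\section{The polynomials $P$, $\Pi_e$, and $R$}
\label{appA}

\subsection{Regular part}

Let particle 4 lie inside the triangle 123. With $\Theta_e=-f_e$, we then have
\begin{equation}
\Phi_0=\Theta_{14}\Theta_{24}\Theta_{34}(\Theta_{12}-1)(\Theta_{13}-1)(\Theta_{23}-1),
\end{equation}
so that
\begin{equation}
\Phi-\Phi_0=\Theta_{14}\Theta_{24}\Theta_{34}+\sum_{\rm cyc}\left[(1-\Theta_{12})\Theta_{13}\Theta_{23}\Theta_{14}\Theta_{24}-\Theta_{12}\Theta_{14}\Theta_{24}\Theta_{34}\right].
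\end{equation}
The sum is over the cyclic permutations of $1,2,3$. From Eq.~\eqref{lens} and $\partial_r\tau(r^2,x^2,y^2)=6r\,w_{x,y}(r)$, the triangle $\Theta_{12}\Theta_{14}\Theta_{24}$ integrates to $\pi^2T_{124}/18$, where
\begin{equation}
T_{124}=\tau_{124}+16(v_{12}v_{14}+v_{12}v_{24}+v_{14}v_{24}).
\end{equation}
Moreover, $d_{14}+d_{24}<d_{13}+d_{23}$ near the flat point. Consequently,
\begin{gather}
A^{(4)}=-64v_{14}v_{24}v_{34}+\sum_{\rm cyc}\left(2v_{34}T_{124}-U_{12}\right),
\label{A4}\\
U_{12}=\frac{108}{\pi^2}\int_{d_{12}}^{d_{14}+d_{24}}dr\,r^2\,\VV_{d_{13},d_{23}}(r)\VV_{d_{14},d_{24}}(r),
\end{gather}
and Eq.~\eqref{lens} is valid over the whole range of integration. Using
\begin{equation}
\int_0^{x+y}dr\,r^j\left[8(x^3+y^3)r+w_{x,y}(r)\right]=\frac{24(x+y)^{j+3}}{(j+1)(j+2)(j+3)}\left[xy-\frac{(x+y)^2}{j+5}\right],
\end{equation}
one finds
\begin{align}
U_{12}={}&H(d_{14};s_{13},s_{23},s_{24})+H(d_{24};s_{13},s_{23},s_{14})-(v_{14}+v_{24})\tau_{123}-(v_{13}+v_{23})\tau_{124}\nonumber\\
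&+16(v_{13}+v_{23})\left[v_{14}v_{24}-v_{12}(v_{14}+v_{24})\right]-\frac34\int_0^{d_{12}}dr\,w_{d_{13},d_{23}}w_{d_{14},d_{24}},
\label{U}
\end{align}
where
\begin{equation}
H(d;x,y,z)=d^3\tau(x,y,z)-\frac{36}5d^5\Delta(x,y,z)+\frac9{35}d^7(x+y+z)-\frac{d^9}{105}.
\end{equation}

\subsection{Determination of $P$ and $\Pi_e$}

Let $[\,\cdot\,]_e$ denote the part of a Laurent polynomial that is odd in $d_e$ and even in the other five distances. Equations~\eqref{A4} and \eqref{U}, and their relabelings, give
\begin{align}
A^{(a)}&=32\{v_{12}v_{13}v_{14}\}+16\{v_{12}v_{23}v_{34}\}+\sum_e[A^{(a)}]_e,\\
[A^{(4)}]_{12}&=\frac34\int_0^{d_{12}}dr\,w_{d_{13},d_{23}}w_{d_{14},d_{24}}+v_{12}(\tau_{134}+\tau_{234})=d_{12}\Gamma_{12},\\
[A^{(1)}]_{12}&=2v_{12}(\tau_{134}+\tau_{234})-H(d_{12};s_{23},s_{34},s_{14})-H(d_{12};s_{24},s_{34},s_{13}).
\end{align}
Now $d_e\Pi_e$ is odd in $d_e$ and even in the other distances. Equation~\eqref{match1} therefore implies
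\begin{equation}
[P]_{12}=[A^{(4)}]_{12},\qquad \frac9{140}d_{12}\Pi_{12}=[A^{(4)}]_{12}-[A^{(1)}]_{12},
\end{equation}
and likewise for the other edges. It also implies that the parts of $P$ of any other parity are those of $A^{(4)}$. This proves Eq.~\eqref{P}. Equation~\eqref{Pi} follows with the help of
\begin{align}
\tau(s_{23},s_{34},s_{14})+\tau(s_{24},s_{34},s_{13})&=\tau_{134}+\tau_{234}+9\kappa\alpha\beta,\\
\Delta(s_{23},s_{34},s_{14})+\Delta(s_{24},s_{34},s_{13})&=\tfrac18\left[4mn-\kappa^2-(\alpha+\beta)^2\right].
\end{align}

\subsection{Determination of $R$}

All the other terms of Eq.~\eqref{main} are now known to be invariant under relabeling and homogeneous of degree nine in the $d_e$. Hence $R$ is invariant and homogeneous of degree three in the $s_e$. It has no negative power of $s_{12}$, so by invariance it is a polynomial. It is thus a combination of the six sums in Eq.~\eqref{R}, with coefficients $r_1,\ldots,r_6$ in the order shown there.

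Take $s_{12}=x$, $s_{34}=z$, and the other four $s_e$ equal to $Y/4$. Put $u=x+z$, $p=xz$, and $\delta=Y-u$. Then $D=p\delta/4$ and
\begin{align}
R={}&r_1u^3+(r_3-3r_1)up+\left[r_2u^2+(r_6-2r_2)p\right]Y\nonumber\\
&+\tfrac18(2r_2+r_4+r_5+r_6)uY^2+\tfrac1{16}(r_1+2r_2+r_3+r_6)Y^3,
\label{Rans}\\
\Pi_{12}={}&x^2\left(x^2+8xz+56z^2-6xY-56zY+21Y^2\right),\\
\Pi_{13}={}&Y^4-6uY^3+7(3u^2-2p)Y^2-70upY+105p^2 .
\end{align}
For small $\delta>0$, $d_{12}\psi_{12}=-2\tan^{-1}\sqrt{\delta/z}$ and $d_{13}\psi_{13}=\tan^{-1}\sqrt{Y\delta/p}$. The edge 34 follows from the edge 12 by $x\leftrightarrow z$. With $\phi(\zeta)=1-\zeta/3+\zeta^2/5-\cdots$, Eq.~\eqref{match2} becomes
\begin{equation}
R=\frac{4\Pi_{12}}z\phi\Big(\frac\delta z\Big)+\frac{4\Pi_{34}}x\phi\Big(\frac\delta x\Big)-\frac{4Y\Pi_{13}}p\phi\Big(\frac{Y\delta}p\Big)+O(\delta^5).
\end{equation}
Expansion to third order in $\delta$ gives
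\begin{align}
R&=-32u(u^2-4p)+\left(\tfrac{332}3p-48u^2\right)\delta-8u\delta^2+4\delta^3\nonumber\\
&=4u^3+\tfrac{52}3up+\left(\tfrac{332}3p-20u^2\right)Y-20uY^2+4Y^3 .
\end{align}
Comparison with Eq.~\eqref{Rans} yields $r_1=4$, $r_2=-20$, $r_3=88/3$, $r_6=212/3$, and $r_4+r_5=-572/3$. The coefficient of $Y^3$ gives a redundant condition, which is satisfied.

For the last condition we use the flat point $s_{12}=s_{13}=s_{23}=3$, $s_{14}=s_{24}=s_{34}=1$. There $c_{12}=9/4$, $c_{14}=-3/4$, $\Pi_{12}=6561$, and $\Pi_{14}=5689$. The leading order of Eq.~\eqref{match2} is $R=-\sum_es_e\Pi_e/c_e$, that is,
\begin{equation}
84r_1+240r_2+36r_3+36r_4+28r_5+72r_6=-3488 .
\end{equation}
Hence $r_4=64/3$ and $r_5=-212$, which proves Eq.~\eqref{R}.

\section{Bounds on the error of the PY compressibility route}
\label{appB}

\subsection{A positive third derivative}

Let $\partial=\partial/\partial\sigma_1$. We first prove that, for $W>0$,
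\begin{equation}
\partial^3\NN=210\left[(3X_1^2+W^2)\Omega_1-6X_1W\right].
\label{third}
\end{equation}
Put $\chi_a=\tan^{-1}(g_a/W)$ and $L_a=S_1-\sigma_a$. By Eq.~\eqref{cg}, $\theta_{12}=\chi_3+\chi_4$, and so $\Omega_a=2\sum_{b\ne a}\chi_b-\pi$. Differentiation gives
\begin{equation}
W\partial\chi_1=\frac{\sigma_2\sigma_3\sigma_4}{\sigma_1},\qquad
W\partial\chi_2=\frac1{\sigma_1}\left[\frac{(\sigma_3+\sigma_4)g_2}{2L_2}-\sigma_2\sigma_3\sigma_4\right],
\end{equation}
and similarly for $\chi_3$ and $\chi_4$. The four residues at $\sigma_1=0$ are in the ratio $2:-1:-1:-1$. Among the $W\partial\Omega_a$, only $W\partial\Omega_1$ therefore has a pole there, and the matching coefficient $\xi_1$ is divisible by $\sigma_1^3$.

The coefficient of $2\chi_a$ in $\NN$ is divisible by $L_a^3=E_1^3$, since Eq.~\eqref{xi} gives
\begin{align}
E_1^{-3}\sum_{b\ne a}\xi_b={}&5E_1^6-30E_1^4E_2+42E_1^2E_2^2+42E_1^3E_3-105E_1E_2E_3+70E_3^2\nonumber\\
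&+\left(15E_1^5-84E_1^3E_2+105E_1E_2^2+84E_1^2E_3-140E_2E_3\right)\sigma_a\nonumber\\
&+\left(12E_1^4-63E_1^2E_2+70E_2^2+35E_1E_3\right)\sigma_a^2,
\end{align}
where the $E_n$ refer to particle $a$. All poles thus cancel in $W\sum_a(\partial^j\xi_a)\partial\Omega_a$ for $j=0,1,2$, and these three expressions are polynomials.

It follows by induction that
\begin{equation}
\partial^j\NN=\sum_a(\partial^j\xi_a)\Omega_a+R_jW\qquad(j\le3),
\end{equation}
with $R_j$ a homogeneous polynomial of degree $6-j$. Indeed, each differentiation leaves a remainder equal to a polynomial divided by $W$. Since $\NN$ is of class $C^5$, that polynomial vanishes on the surface $W=0$. It is then divisible by $W^2$, which is irreducible because $W^2/S_4^2$ is a nondegenerate quadratic form in the four $1/\sigma_a$.

For $j=3$ only $a=1$ contributes to the sum, because the other $\xi_a$ are quadratic in $\sigma_1$. From Eqs.~\eqref{xi} and \eqref{solid},
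\begin{equation}
\partial^3\xi_1=210(3X_1^2+W^2)=420\left(X_1^2+2\sigma_1^3L_2L_3L_4\right)>0 .
\label{xi3}
\end{equation}
Near a flat point at which sphere 4 is the smallest, Eq.~\eqref{split} gives $\partial^3\NN=O(W^5)$, while $\Omega_1=2W/X_1+O(W^3)$. So the cubic $R_3+1260X_1$ vanishes on an open piece of the irreducible sextic $W^2=0$, and hence identically. This proves Eq.~\eqref{third}.

The right-hand side of Eq.~\eqref{third} is positive. This is clear if $X_1\le0$, and it follows from $\tan^{-1}t>3t/(3+t^2)$ for $t>0$ if $X_1>0$. For $W^2<0$, $\partial^3\NN$ equals $0$ or $2\pi\partial^3\xi_1$. Thus $\partial^3\NN\ge0$ for all diameters.

\subsection{Convexity in the curvatures}

Regard
\begin{equation}
\nu=\frac{\BB^{\py c}-\BB}{S_4^2}
\end{equation}
as a function of the variables $k_a=1/\sigma_a$. It is symmetric and homogeneous of degree $-1$. The identity $\partial_\sigma^3[\sigma^2f(1/\sigma)]=-\sigma^{-4}f'''(1/\sigma)$ shows that $\partial^3\nu/\partial k_1^3\le0$. For large $k_1$, Eq.~\eqref{blaak} shows that $\nu$ is a polynomial in $1/k_1$ whose lowest term is $9/(4k_1)$. Integrating inward from $k_1=\infty$, we conclude that $\nu$ is positive, decreasing, and convex in each $k_a$ separately. This gives the lower bound in Eq.~\eqref{bound1}.

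By symmetry and scaling we may take $k_4=1$ and $k_1,k_2,k_3\le1$. Extend $\nu$ to vanishing $k_a$ by monotone limits, and let $\nu_j$ be its value when $j$ of the $k_a$ equal 1 and the others vanish. Then
\begin{equation}
\nu_1=\frac94,\qquad \nu_2=\frac{27}{20},\qquad \nu_3=\frac{243}{280},\qquad \nu_4=19-b_4 .
\end{equation}
The values $\nu_1$ and $\nu_2$ come from Eqs.~\eqref{blaak} and \eqref{smallq}. To obtain $\nu_3$, write Eq.~\eqref{add} as
\begin{equation}
\BB^{\py c}-\BB=\frac9{140\pi}\left[\sum_ed_e\Pi_e\left(\theta_e-\frac\pi3\right)+R\sqrt D\right]
\end{equation}
and insert Eq.~\eqref{1112}. For large $L=1+q$, the quantities $Q=L\sqrt{3-4/L^2}$, $\theta_{12}-\pi/2$, and $d_{14}$ are odd in $L$, while $\theta_{14}$, $\Pi_e$, and $R$ are even. The result is therefore $\frac{81}{280}(3L^2+5)$ plus a Laurent series odd in $L$. That series is $O(L)$ because $0<\nu\le\nu_1$, and so $\nu_3=243/280$.

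In all four cases $\nu_j\le\frac{27}{10j}=\frac{27}{10}\int_0^1(1-t)^{j-1}dt$. A separately convex function on a cube lies below the multilinear interpolant of its vertex values. Hence, with $\bar k=(k_1+k_2+k_3)/3$ and $\varepsilon=1-\bar k$,
\begin{equation}
\nu\le\frac{27}{10}\int_0^1dt\prod_{a=1}^3(1-k_at)\le\frac{27}{10}\int_0^1dt\,(1-\bar kt)^3=\frac{27}{40}\,\frac{1-\varepsilon^4}{\bar k}.
\end{equation}
Also $S_1\ge1+3/\bar k=(4-\varepsilon)/\bar k$, so that
\begin{equation}
\frac\nu{S_1}\le\frac{27}{40}\,\frac{1-\varepsilon^4}{4-\varepsilon}<\frac3{16}.
\end{equation}
The last inequality is equivalent to $2+18\varepsilon^4>5\varepsilon$. It holds because the arithmetic--geometric mean inequality gives $\frac23+\frac23+\frac23+18\varepsilon^4\ge4(16/3)^{1/4}\varepsilon\ge6\varepsilon$. This completes the proof of Eq.~\eqref{bound1}.

\section{A bound for the HNC compressibility route}
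\label{appC}

For $0\le h\le\sigma_k$, Eq.~\eqref{lens} at $r=\sigma_{ij}+h$ reads
\begin{equation}
\frac{12r}\pi\VV_{\sigma_{ik},\sigma_{kj}}(r)=G_k(h)\equiv(\sigma_k-h)^2\left[3\sigma_i\sigma_j+(\sigma_i+\sigma_j)(\sigma_k+2h)+h(h+2\sigma_k)\right].
\end{equation}
Let now $i,j,k,\ell$ denote the four particles. The composition-independent form of Eq.~\eqref{hncc} is
\begin{equation}
\BB^{\py c}-\BB^{\hnc c}=\frac18\sum_{(k\ell)}J_{k\ell},\qquad J_{k\ell}=\int_0^{\sigma_k}dh\,G_k(h)G_\ell(h),
\end{equation}
where the sum runs over the six pairs, each ordered so that $\sigma_k\le\sigma_\ell$.

Drop the last, nonnegative term in the square brackets of $G_k$ and $G_\ell$. What remains of $G_\ell$ decreases with $h$, so its value at $h=\sigma_kt$ is at least its value at $h=\sigma_\ell t$. With $K=1/\sigma_i+1/\sigma_j$, this gives
\begin{align}
\frac{J_{k\ell}}{S_4^2}&\ge\sigma_k\int_0^1dt\,(1-t)^4\left[3+K\sigma_k(1+2t)\right]\left[3+K\sigma_\ell(1+2t)\right]\nonumber\\
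&=\frac95\sigma_k+\frac45K\sigma_k(\sigma_k+\sigma_\ell)+\frac{13}{35}K^2\sigma_k^2\sigma_\ell .
\label{J}
\end{align}

Label the particles so that $\sigma_1\ge\sigma_2\ge\sigma_3\ge\sigma_4$. The first term of Eq.~\eqref{J} sums to $\frac95(\sigma_2+2\sigma_3+3\sigma_4)$. For the three pairs with $\ell=1$, the inequalities $x/y+y/x\ge2$ and $x^2/y+y^2/x\ge x+y$, together with the Cauchy--Schwarz inequality, give
\begin{equation}
\sum_kK\sigma_k\ge6,\qquad \sum_kK\sigma_k^2\ge2(\sigma_2+\sigma_3+\sigma_4),\qquad \sum_kK^2\sigma_k^2\ge12 .
\end{equation}
For $(k,\ell)=(3,2)$, the second term of Eq.~\eqref{J} is at least $\frac45(\sigma_2+\sigma_3)$. Adding these contributions,
\begin{equation}
S_4^{-2}\sum_{(k\ell)}J_{k\ell}\ge\frac{324}{35}\sigma_1+\frac{21}5\sigma_2+6\sigma_3+7\sigma_4>6S_1,
\end{equation}
which is Eq.~\eqref{bound2}.

\begin{thebibliography}{99}

\bibitem{SYH20} A. Santos, S. B. Yuste, and M. L\'opez de Haro, J. Chem. Phys. \textbf{153}, 120901 (2020).

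\bibitem{NvH52} B. R. A. Nijboer and L. van Hove, Phys. Rev. \textbf{85}, 777 (1952).

\bibitem{CM04} N. Clisby and B. M. McCoy, J. Stat. Phys. \textbf{114}, 1343 (2004).

\bibitem{L05} I. Lyberg, J. Stat. Phys. \textbf{119}, 747 (2005).

\bibitem{U22} I. Urrutia, ``The fourth virial coefficient for hard spheres in even dimension,'' arXiv:2109.11660.

\bibitem{B98} R. Blaak, Mol. Phys. \textbf{95}, 695 (1998); arXiv:cond-mat/9812097.

\bibitem{LK09} S. Lab\'ik and J. Kolafa, Phys. Rev. E \textbf{80}, 051122 (2009); \textbf{84}, 069901(E) (2011).

\bibitem{U11} I. Urrutia, Phys. Rev. E \textbf{84}, 062101 (2011).

\bibitem{SFG98} F. Saija, G. Fiumara, and P. V. Giaquinta, J. Chem. Phys. \textbf{108}, 9098 (1998).

\bibitem{HTSYFS15} M. L\'opez de Haro, C. F. Tejero, A. Santos, S. B. Yuste, G. Fiumara, and F. Saija, J. Chem. Phys. \textbf{142}, 014902 (2015); arXiv:1410.4750.

\bibitem{BS14} E. Beltr\'an-Heredia and A. Santos, J. Chem. Phys. \textbf{140}, 134507 (2014); arXiv:1402.4622.

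\bibitem{BMCSL} T. Boubl\'ik, J. Chem. Phys. \textbf{53}, 471 (1970); G. A. Mansoori, N. F. Carnahan, K. E. Starling, and T. W. Leland, J. Chem. Phys. \textbf{54}, 1523 (1971).

\bibitem{L59} L. D. Landau, Nucl. Phys. \textbf{13}, 181 (1959).

\bibitem{H90} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990), Sec.~8.5.

\bibitem{C82} R. Connelly, Invent. Math. \textbf{66}, 11 (1982).

\bibitem{RH64} F. H. Ree and W. G. Hoover, J. Chem. Phys. \textbf{40}, 939 (1964).

\bibitem{three} M. J. D. Powell, Mol. Phys. \textbf{7}, 591 (1964); K. D. Gibson and H. A. Scheraga, J. Phys. Chem. \textbf{91}, 4121 (1987).

\bibitem{E95} H. Edelsbrunner, Discrete Comput. Geom. \textbf{13}, 415 (1995).

\bibitem{OS83} A. van Oosterom and J. Strackee, IEEE Trans. Biomed. Eng. \textbf{30}, 125 (1983).

\end{thebibliography}

\end{document}
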